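\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\avn}{\langle\hat n\rangle}

\begin{document}

\title{Exact Hysteresis Loop of a Quenched Superfluid Atom Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the hysteresis loop of a rotating Bose--Einstein condensate with a weak link in the dissipative two-mode model of Song and Zhou, in the limit of many atoms. When a quench lifts the condensate above the barrier between the two circulation states, we prove that the quantum master equation selects each of them with an explicit probability, which depends neither on the initial level nor on the temperature. The proof rests on a sum rule for the transition rates and covers Ohmic and other short-memory baths. It follows that metastability is not sufficient for hysteresis. For weak interaction $\bar gN$, the loop splits into two lobes at link strength $\bar u=\bar gN/4$ and disappears at $\bar u=3\sqrt3\,\bar gN/16$, whereas the metastable state survives up to $\bar u=\bar gN/2$.
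\end{abstract}

\maketitle

\section{Introduction}

A ring-shaped Bose--Einstein condensate interrupted by a rotating weak link is a basic element of atomtronic circuits~\cite{Amico}. Eckel \emph{et al.}~\cite{Eckel} showed that its circulation is hysteretic. The rotation frequency at which the circulation switches depends on how the ring was prepared, and the loop closes as the link is made stronger.

Mean-field theory attributes the loop to a second local minimum of the energy, seen in the spectrum as a swallowtail~\cite{Wu,Mueller,Baharian,Perez}. Song and Zhou~\cite{Song} gave a many-body description that includes dissipation. They coupled two modes of the ring to a Caldeira--Leggett bath~\cite{CL} at zero temperature and followed a sudden change of the rotation frequency with a golden-rule master equation. When both the interaction and the link are present, their loops are numerical, for $N=1000$ atoms. They measured hysteresis by the width of the region with a metastable level, and found that this width vanishes at a link strength proportional to the interaction. Recent theories of many-body and collective-spin metastability~\cite{Yin,Ptaszynski} address the lifetime of such states.

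The loop also depends on which minimum the system falls into after the quench. A weakly damped classical system that starts above a saddle is captured by each well with a probability proportional to the energy lost along the corresponding loop of the separatrix~\cite{Arnold,Neishtadt}. This law has been applied to nanomagnets~\cite{Serpico,Bertotti}. Quantum capture laws have been obtained for slow unitary sweeps, as averages over initial levels or phases~\cite{Burkle,Stabel}. These results do not apply to a master equation between energy levels. Near the saddle energy the eigenstates need not belong to either well, and the usual semiclassical formulas for the rates fail. We know of no earlier derivation of a capture law in this setting.

In this paper we prove such a law and use it to find the whole loop as $N\to\infty$. The loop is given by Eqs.~\eqref{p}, \eqref{Wexplicit} and \eqref{main}, for almost every rotation frequency and any fixed temperature. Its two critical link strengths are given by Eq.~\eqref{thresholds}, and both lie below the strength at which the metastable state is lost. The bath may be Ohmic, or flat above an arbitrarily low frequency. For the strictly flat bath of Ref.~\cite{Song} we prove that there is a loop below the first critical strength and none above the second.

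\section{Theoretical Model}

\subsection{Two-mode approximation}

Let $N$ bosons occupy the modes of the ring with angular momenta $0$ and $\hbar$. In the frame of the link, and in units of $\hbar\Omega_0=\hbar^2/MR^2$, the Hamiltonian is~\cite{Song}
\begin{equation}
\bar H_S=\tfrac12\left[\bar\Omega^2\hat n_0+(1-\bar\Omega)^2\hat n_1\right]+\bar u\hat A+\bar g\,\hat n_0\hat n_1,
\qquad \hat A=a_0^\dagger a_1+a_1^\dagger a_0 .
\end{equation}
Here $\bar\Omega$ is the rotation frequency in units of $\Omega_0$, $\bar u>0$ is the strength of the link, and $\bar g>0$ is the interaction.

Put $J=N/2$, $\hat x=\hat A/N$, $\hat z=(\hat n_1-\hat n_0)/N$ and $\hat y=-iJ[\hat z,\hat x]$. These operators are the components of a spin $J$ divided by $J$, and each has norm one. The angular momentum per atom is $\hat n=(1+\hat z)/2$. Up to a constant, $\bar H_S=\bar gN\,H$ with
\begin{equation}
H=J\,\cH(\hat x,\hat z),\qquad \cH=-\tfrac12z^2-hz+vx,\qquad
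h=\frac{\bar\Omega-1/2}{\bar gN},\qquad v=\frac{2\bar u}{\bar gN}.
\end{equation}
We take $\bar gN\hbar\Omega_0$ as the unit of energy and let $N\to\infty$ at fixed $h$ and $v$. The eigenstates $|a\rangle$ of $H$ have energies $E_0<\dots<E_N$. We write $e_a=E_a/J$ and $x_{ab}=\langle a|\hat x|b\rangle$.

The Heisenberg equations are
\begin{equation}
\dot{\hat x}=\tfrac12\{\hat z+h,\hat y\},\qquad
\dot{\hat y}=-\tfrac12\{\hat z+h,\hat x\}-v\hat z,\qquad
\dot{\hat z}=v\hat y .
\label{heis}
\end{equation}
For commuting variables they define a flow on the unit sphere, whose fixed points have $y=0$. There is one with $x>0$, the maximum of $\cH$. The others are the critical points of
\begin{equation}
U_h(z)=-\tfrac12z^2-hz-v\sqrt{1-z^2}.
\end{equation}
Since $U_h''<0$ exactly when $z^2<1-v^{2/3}$, there are three of them when $v<1$ and
\begin{equation}
|h|<h_c=(1-v^{2/3})^{3/2}.
\end{equation}
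This is the Stoner--Wohlfarth astroid~\cite{SW}. Two of the points are minima, $z_-<z_+$, with angular momenta $\ell_\pm=(1+z_\pm)/2$. The third is a saddle at $z_s$, with energy $e_s$ and $z_s^2<1-v^{2/3}$.

The level set $\cH=e_s$ is a figure-eight separatrix. It divides the periodic orbits into three \emph{families}: the well $-$ in $z<z_s$, the well $+$ in $z>z_s$, and the outer family with energies above $e_s$. For $|h|>h_c$, where we set $h_c=0$ if $v\ge1$, there is one minimum and one family, which we also call a well. A \emph{window} is a compact interval of energies in the interior of one family.

The ring is prepared at $h=+h_0$ or $h=-h_0$, with $h_0>0$, in its ground state or in its Gibbs state at the temperature of the bath. Then $h$ is changed suddenly to its final value. Preparation at $\bar\Omega=1$ and $\bar\Omega=0$ corresponds to $h_0=1/(2\bar gN)$. The global minimum of $\cH$ at $\pm h_0$ is the point $x=-\sin\alpha$, $z=\pm\cos\alpha$, where $\alpha\in(0,\pi/2)$ is the unique solution of
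\begin{equation}
v=\sin\alpha+h_0\tan\alpha .
\label{alpha}
\end{equation}
For $|h|<h_c$ define
\begin{equation}
\Delta(h)=e_s-U_h(\cos\alpha).
\end{equation}
After the quench, the point prepared at $\pm h_0$ lies at depth $\Delta(\pm h)$ below the saddle. Because $\sin\alpha<v$, we have $\cos\alpha>|z_s|$. The point is therefore in the well $\pm$ whenever its depth is positive.

\subsection{Model of dissipation}

The bath couples linearly to $\hat A$, and the populations obey the golden-rule master equation
\begin{equation}
\frac{d\sigma_{aa}}{dt}=\sum_{b\ne a}(\sigma_{bb}w_{ba}-\sigma_{aa}w_{ab}),\qquad
w_{ab}=G(E_a-E_b)\,|x_{ab}|^2,\qquad
G(\omega)=\frac{S(\omega)}{1-e^{-\omega/T}} .
\label{master}
\end{equation}
The spectral density $S$ is odd and is positive for $\omega>0$. The temperature $T\ge0$ is fixed. In Eq.~\eqref{master} the unit of time is $1/(DN^2)$, where $D$ is the rate constant of Ref.~\cite{Song}. That work takes $T=0$ and $S(\omega)=\operatorname{sgn}\omega$, which we call the \emph{flat} bath.

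We call a bath \emph{regular} if it has a friction kernel $m$ of short memory, in the sense that
\begin{equation}
S(\omega)=\omega\int\cos(\omega t)\,m(dt),\qquad
\|m\|=\int e^{3|t|}\,|m|(dt)<\infty .
\label{regular}
\end{equation}
The Ohmic bath $S=\omega$ is regular. It remains so with any Gaussian cutoff, or with a Drude cutoff larger than $3$. Another example, for any $\omega_0>0$, is
\begin{equation}
S(\omega)=\operatorname{erf}\frac{\omega}{\omega_0}
=\frac{2\omega}{\sqrt\pi\,\omega_0}\int_0^1e^{-s^2\omega^2/\omega_0^2}\,ds,
\qquad \|m\|\le\frac{3}{\omega_0}\,e^{9/\omega_0^2}.
\label{erf}
\end{equation}
Its kernel is a mixture of Gaussians, and it is the flat spectrum rounded off below $\omega_0$. For both regular and flat baths, $G(\omega)\le C(1+|\omega|)$, the function $\omega G(\omega)$ is continuous, and $G(\omega)-G(-\omega)=S(\omega)$.

The initial populations are the diagonal elements of the prepared state in the new eigenbasis. We wait for a time $t_N$ with
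\begin{equation}
t_N/N\to\infty,\qquad (\ln t_N)/N\to0,
\label{wait}
\end{equation}
and record $\avn_\pm=\sum_a\sigma_{aa}(t_N)\langle a|\hat n|a\rangle$ for the ring prepared at $\pm h_0$. This time is long enough for relaxation within a well and too short for escape from it.

\section{Analysis of hysteresis}

We first establish some properties of the rates. We then treat a quench into a well and a quench above the saddle, and combine them to obtain the loop.

Equation~\eqref{master} describes a jump process $X_t$ on the levels, with generator $(\cL f)_a=\sum_bw_{ab}(f_b-f_a)$. We will use Dynkin's formula, $\EE f(X_\tau)=f(X_0)+\EE\int_0^\tau(\cL f)(X_t)\,dt$, for stopping times $\tau$ of finite mean. The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $N$, but may depend on the parameters and the chosen windows.

\subsection{General properties of the rates}

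\emph{Length of the jumps.} Attach to each level the measure $\nu_a=\sum_b|x_{ab}|^2\delta_{E_b-E_a}$, whose mass is at most one. Put $\Lambda=2+|h|+v$. By Eq.~\eqref{heis}, the derivative of a monomial of degree $k$ is a sum of monomials of degree at most $k+1$, whose coefficients add up in modulus to at most $\Lambda k$. The $k$th derivative of $\hat x$ thus has norm at most $\Lambda^kk!$, and $\int\omega^{2k}d\nu_a\le(\Lambda^kk!)^2$. Summing the series of $e^{|\omega|/2\Lambda}$ in $L^2(\nu_a)$ gives $\int e^{|\omega|/\Lambda}d\nu_a\le4$. Hence
\begin{equation}
\sum_b(w_{ab}+w_{ba})\,e^{|E_a-E_b|/2\Lambda}\le C\qquad\text{for all }a.
\label{short}
\end{equation}

\emph{Sum rule.} Let $q(t)$ be the largest of the norms of the commutators of $\hat x$ with $\hat x(t)$, $\hat y(t)$ and $\hat z(t)$. Then $q(0)\le1/J$. By Eq.~\eqref{heis}, the derivative of each commutator has norm at most $\Lambda q(t)$. Gronwall's inequality gives $q(t)\le e^{\Lambda|t|}/J$, and so
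\begin{equation}
2\left|\int\omega\cos(\omega t)\,d\nu_a\right|
=\left|\langle a|[\hat x,\dot{\hat x}(t)]|a\rangle\right|\le\frac{\Lambda}{J}\,e^{\Lambda|t|}.
\end{equation}
Inside the astroid $|h|+v<1$, so $\Lambda<3$. Integrating against $m(dt)$, we find for a regular bath that
\begin{equation}
d_a\equiv\sum_b(w_{ba}-w_{ab})=\int S(\omega)\,d\nu_a,\qquad |d_a|\le\frac{3\|m\|}{N}.
\label{sumrule}
\end{equation}
The total rates into and out of a level are therefore almost equal. This holds for \emph{every} level, including those at the saddle.

\emph{Levels below the saddle.} Let $|h|<h_c$ and $\eta>0$. In the eigenbasis of $\hat z$, with eigenvalues $z_j$, the matrix $H$ is tridiagonal. Its diagonal entries are $-J(z_j^2/2+hz_j)$. Near $z_s$, the two off-diagonal entries of row $j$ add up to $Jv\sqrt{1-z_j^2}+O(1)$. Choose an interval around $z_s$ on which $U_h>e_s-\eta/2$. For an eigenvector $\psi$ with $e_a\le e_s-\eta$, the eigenvalue equation gives $|\psi_j|\le(1-c)\max|\psi_{j\pm1}|$ on this interval. By iteration, $|\psi_j|\le e^{-cN}$ on a smaller interval $I$ around $z_s$. Cut $H$ at $z_s$ into diagonal blocks $H_\pm$, and cut $\psi$ into the corresponding parts $\psi_\pm$. Then
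\begin{equation}
\|(H_\pm-E_a)\psi_\pm\|\le Ne^{-cN}.
\label{cut}
\end{equation}

We must exclude resonances between the blocks. For any fixed cut, $\partial H/\partial h=-J\hat z$, and the values of $J\hat z$ in the two blocks differ by at least one. The difference between an eigenvalue of $H_-$ and an eigenvalue of $H_+$ therefore increases with $h$ at a rate of at least one. There are at most $N^3$ choices of a cut and two eigenvalues. Thus the set of $h$ for which some such difference is smaller than $N^{-5}$ in modulus has measure at most $2N^{-2}$. By the Borel--Cantelli lemma, almost every $h$ avoids this set for all large $N$.

For such $h$, the energy $E_a$ is at least $N^{-5}/2$ away from the spectrum of one block. By Eq.~\eqref{cut}, one of $\psi_\pm$ is then exponentially small. We assign each level with $e_a<e_s$ to the well that carries most of its norm, and the remaining levels to the outer family. Since $\hat x$ is tridiagonal,
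\begin{equation}
w_{ab}\le e^{-cN}\qquad\text{if $a$ and $b$ are in different wells and }e_a,e_b\le e_s-\eta .
\label{notunnel}
\end{equation}
Inside the astroid we assume from now on that $h$ is such a value, and that $h\ne0$ and $\Delta(\pm h)\ne0$.

\emph{Levels and orbits.} The operators $\hat x,\hat y,\hat z$ are bounded, their commutators are $O(1/N)$, and their squares add up to $1+1/J$. For any sequence of states, the expectations of polynomials in them therefore converge, along a subsequence, to integrals against a probability measure on the sphere.

Take eigenstates of one family, with $e_a\to e$ in a window. The limit measure is invariant under the flow and is supported on $\cH=e$. Below the saddle it lies on the side of $z_s$ assigned to the levels. It is therefore the time average over a single orbit. On this orbit write $x(t)=\sum_kx_ke^{ik\varpi t}$, where $\varpi=\varpi(e)$ is the orbital frequency. The $k$th moment of $\nu_a$ is $\langle a|\hat x\,(-i\,d/dt)^k\hat x|a\rangle$, which converges to the corresponding time average. The exponential moments are bounded, so
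\begin{equation}
\nu_a\to\sum_k|x_k|^2\delta_{k\varpi},
\label{nulimit}
\end{equation}
with convergence for continuous functions of polynomial growth.

The limit in Eq.~\eqref{nulimit} is symmetric. Consequently the two sums
\begin{equation}
P_a=\sum_bw_{ab}(E_a-E_b),\qquad P_a^*=\sum_bw_{ba}(E_b-E_a)
\end{equation}
converge, uniformly on windows, to the same limit
\begin{equation}
P(e)=\sum_{k\ge1}k\varpi\,S(k\varpi)\,|x_k|^2>0 .
\label{power}
\end{equation}
Positivity holds because a constant $x$ would force $(z+h)^2$, and hence $z$ and $y$, to be constant.

For the normalized trace the limit measure is rotation invariant. Thus $J^{-1}\sum_aF(e_a)\to(2\pi)^{-1}\int F(\cH)\,dA$ for continuous $F$, where $dA=de\,dt$ is the area element. Inserting into the trace a continuous function of $\hat z$ that steps from $0$ to $1$ inside $I$ separates the two wells. For $F$ supported in a window we obtain
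\begin{equation}
\frac1J\sum_{a\in\text{family}}F(e_a)P_a^*\to\frac1{2\pi}\int F(e)W(e)\,de,
\qquad W(e)=\frac{2\pi P(e)}{\varpi(e)} .
\label{weyl}
\end{equation}
The quantity $W(e)$ is the energy lost in one period.

We also need the Bohr--Sommerfeld rule for Berezin--Toeplitz operators~\cite{Charles}, which applies to $H/J$. On a compact interval of regular values of $\cH$ with connected level sets, it gives
\begin{equation}
E_a-E_{a-1}=\varpi(e_a)+o(1)
\label{BS}
\end{equation}
uniformly. We use it only on windows of the outer family. There Eqs.~\eqref{nulimit} and \eqref{BS} imply $|x_{a,a-1}|^2\to|x_1|^2$.

\emph{Descent through a window.} Let $e'<e''<e'''$ be interior energies of one family. Start from a level of this family with $e'<e_a\le e''$. Let $\tau$ be the first exit from the set of its levels with $e'<e_a\le e'''$. On this set, Eqs.~\eqref{short} and \eqref{power} give, for a small fixed $\theta>0$,
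\begin{equation}
\cL E=-P_a\le-c,\qquad
\cL e^{\theta E}\le e^{\theta E_a}(-\theta P_a+C\theta^2)\le0 .
\label{drift}
\end{equation}
The spectrum has width $O(N)$, so the first inequality gives $\EE\tau\le CN$. The second bounds the probability of an upward exit by $e^{-\theta J(e'''-e'')}$. By Eqs.~\eqref{short} and \eqref{notunnel}, the expected number of jumps up to $\tau$ that are longer than $\ln^2N$, or that change the well, is $o(1)$. Hence
\begin{equation}
\EE\tau\le CN,\qquad
\Pr\left\{X_\tau\text{ is in the same family and }Je'-\ln^2N\le E_{X_\tau}\le Je'\right\}\to1 .
\label{descent}
\end{equation}
These estimates are uniform in the starting level, and in $e'$ within a fixed window.

\subsection{The case of a quench into a well}
\label{sec:well}

We first locate the initial populations. The mean energy of the prepared state exceeds the ground-state energy at $\pm h_0$ by at most $T\ln(N+1)$. A spin coherent state shows that the ground-state energy is at most $J\min\cH+O(1)$. The limit measure of the prepared state is therefore the point mass at the classical minimum. After the quench, the populations concentrate at $e_a=U_h(\pm\cos\alpha)$, which is below the maximum of $\cH$.

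If $|h|<h_c$ and $\Delta(\pm h)>0$, they also concentrate in the well $\pm$. Indeed, the levels of the opposite well below $e_s-\eta$ span a space that lies within $\sqrt{N+1}\,e^{-cN}$ of the vectors supported on the opposite side of $z_s$. The prepared state has vanishing weight on that side.

Now start from any level of a well, with energy bounded away from the top of that well. Let $e_{\min}$ be the energy of its minimum, and let $\epsilon>0$ be small. By Eq.~\eqref{descent}, the process reaches $e_a\le e_{\min}+\epsilon/2$ in the same well within a time $o(t_N)$, with probability $1-o(1)$.

On the levels of this well below $e_{\min}+\epsilon$, Eqs.~\eqref{short} and \eqref{drift} give $\cL e^{\theta E}\le Ce^{\theta J(e_{\min}+\epsilon/2)}$. The probability of leaving these levels during a further time $t_N$ is thus at most
\begin{equation}
(1+Ct_N)\,e^{-\theta J\epsilon/2}+t_Ne^{-cN},
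\end{equation}
where the second term accounts for a change of well. This bound vanishes by Eq.~\eqref{wait}. The limit measures of these levels lie in a neighborhood of the minimum, which shrinks to a point as $\epsilon\to0$.

We conclude that \emph{a start inside a well ends at the minimum of that well}. For $|h|>h_c$ both preparations give the angular momentum of the unique minimum. For $|h|<h_c$ and $\Delta(\pm h)>0$ we get $\avn_\pm\to\ell_\pm$. These conclusions hold for regular and flat baths alike.

\subsection{The case of a quench above the saddle}
\label{sec:above}

Here $|h|<h_c$ and the bath is regular. The idea is to read off the branching ratio from a conserved flux, as in classical capture theory and in averaging on graphs~\cite{Neishtadt,FW}. The sum rule takes the place of Liouville's theorem, so that no eigenstate near the saddle has to be computed.

Let $\chi$ be smooth and $|F_a|\le1$. Exchanging the indices in one term gives
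\[
\sum_a\chi(e_a)(\cL F)_a=\sum_aF_a\Big\{\chi(e_a)d_a+\sum_bw_{ba}\,[\chi(e_b)-\chi(e_a)]\Big\}.
\]
We expand $\chi$ to first order and bound the remainder by Eq.~\eqref{short}. This yields the flux identity
\begin{equation}
\sum_a\chi(e_a)(\cL F)_a=\sum_aF_a\Big[\chi(e_a)d_a+\frac1J\chi'(e_a)P_a^*\Big]+O(1/N).
\label{flux}
\end{equation}

\emph{Loss of memory.} Suppose that $0\le f\le1$ and that $|\cL f|\le r/N$ on the outer family, with $0\le r\le1$. We show that on each outer window $K$,
\begin{equation}
|f_a-f_b|\le Cr+o(1),\qquad e_a,e_b\in K,
\label{memory}
\end{equation}
uniformly in $f$. The argument needs only the weaker form $|d_a|\le CN^{-\delta}$ of the sum rule on each outer window, with some $0<\delta\le1$.

The function $|x_1(e)|^2$ is real analytic on the outer family. On a small orbit around the maximum $z_m$, the variations of $x$ and $z$ satisfy $v\,\delta x=(z_m+h)\,\delta z$ to first order. By Eq.~\eqref{heis}, $z_m+h=0$ would imply $z_m=0$ and hence $h=0$. Thus $x_1\ne0$ near the maximum, and its zeros are isolated. We can therefore choose an outer window $K'$ below $K$ on which $w_{a,a-1}\ge c$ for large $N$.

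Apply Eq.~\eqref{flux} to $F=f^2$, with $\chi\ge0$ supported in an outer window and equal to one on $K'$. Since
\[
(\cL f^2)_a=2f_a(\cL f)_a+\sum_bw_{ab}(f_b-f_a)^2,
\]
we obtain
\begin{equation}
\sum_{e_a\in K'}(f_a-f_{a-1})^2\le CN^{1-\delta}.
\end{equation}
Divide $K'$ into strips of width $\ln^2N$ in the energy $E$. There are at least $cN/\ln^2N$ strips, and by Eq.~\eqref{BS} each contains $O(\ln^2N)$ levels. One strip contributes at most $CN^{-\delta}\ln^2N$ to the sum. By the Cauchy--Schwarz inequality, $f$ varies on it by at most $CN^{-\delta/2}\ln^2N=o(1)$.

Start anywhere in $K$, and use Eq.~\eqref{descent} with $Je'$ at the top of this strip. The process lands in the strip with probability $1-o(1)$. Dynkin's formula gives $|f_a-\EE f(X_\tau)|\le r\,\EE\tau/N\le Cr$, and Eq.~\eqref{memory} follows.

\emph{Energy loss at the separatrix.} Equations~\eqref{regular} and \eqref{power} give
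\begin{equation}
W(e)=\frac12\int m(dt')\oint\dot x(t+t')\,\dot x(t)\,dt .
\label{Wline}
\end{equation}
For fixed $t'$, the inner integral is the line integral of a smooth one-form along the orbit. By Stokes' theorem it is a surface integral over the region $\cH<e$ bounded by that orbit. The derivative of the flow grows no faster than $e^{\Lambda|t'|}$, so the integrand is $O(e^{3|t'|})$ and dominated convergence applies.

As $e\to e_s$, the region tends to one lobe of the separatrix for each well, and to the union of both lobes for the outer family. Hence $W(e)\to W_\pm$ in the well $\pm$, and $W(e)\to W_++W_-$ in the outer family. Here $W_\pm$ is the integral~\eqref{Wline} along the corresponding loop. By Parseval's formula,
\begin{equation}
W_\pm=\frac1{2\pi}\int_0^\infty\omega S(\omega)\,|\tilde x_\pm(\omega)|^2\,d\omega,
\label{Wfourier}
\end{equation}
where $\tilde x_\pm$ is the Fourier transform of $x(t)-x_s$ on that loop, and $x_s=-\sqrt{1-z_s^2}$.

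\emph{Capture probability.} Fix small $\eta>0$ and $r>0$. Let $\tau$ be the first time at which the process has $e_a\le e_s-4\eta$, and put
\begin{equation}
f_a=\EE_a\big[e^{-r\tau/N};\ X_\tau\text{ is in the well }-\big],
\end{equation}
with the value zero assigned to paths having $\tau=\infty$. Then $\cL f=rf/N$ on all levels above $e_s-4\eta$.

In Eq.~\eqref{flux} take $F=f$. Choose $\chi$ to rise monotonically from $0$ to $1$ on $[e_s-3\eta,e_s-2\eta]$, to fall monotonically back to $0$ on $[e_s+2\eta,e_s+3\eta]$, and to be constant elsewhere. By Eq.~\eqref{sumrule}, the left side and the term containing $d_a$ are each at most $CN^{-1}\sum_a\chi(e_a)$ in modulus, with $C$ independent of $\eta$. For large $N$ this is bounded by a constant times the area of $\{|\cH-e_s|\le3\eta\}$, which vanishes as $\eta\to0$.

The remaining term involves only the two intervals where $\chi'\ne0$, and these are windows. On the lower one, Eq.~\eqref{descent} gives $f_a=1-O_\eta(r)-o(1)$ in the well $-$ and $f_a=o(1)$ in the well $+$. On the upper one, Eq.~\eqref{memory} gives $f_a=f_*+O_\eta(r)+o(1)$. Here $f_*$ is the value of $f$ at the starting level, which may be anywhere in a fixed outer window. Equation~\eqref{weyl} and the limits of $W(e)$ now give
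\begin{equation}
\big|W_--f_*\,(W_++W_-)\big|\le\epsilon(\eta)+O_\eta(r)+o(1),
\end{equation}
where $\epsilon(\eta)\to0$ as $\eta\to0$. The same argument applies to the well $+$. Define
\begin{equation}
p_\pm=\frac{W_\pm}{W_++W_-}.
\label{p}
\end{equation}

Given $\epsilon>0$, choose $\eta$ and then $r$ so that $\EE[e^{-r\tau/N};\,X_\tau\text{ in the well }\pm]\ge p_\pm-\epsilon$ for large $N$. On the event $\tau>t_N/2$, the factor $e^{-r\tau/N}$ tends to zero. Thus the process enters the well $\pm$ before $t_N/2$ with probability at least $p_\pm-\epsilon-o(1)$. By Sec.~\ref{sec:well}, it is then near the minimum of that well at time $t_N$. Since $p_++p_-=1$ and $\epsilon$ is arbitrary, these lower bounds determine the limits.

We have proved that \emph{from any single level in an outer window, the system ends at the minimum $\pm$ with probability tending to $p_\pm$}. The temperature has dropped out, because only $G(\omega)-G(-\omega)$ enters Eq.~\eqref{power}.

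\emph{Explicit form.} On the separatrix put $\zeta=z-z_s$. Conservation of energy gives $v(x-x_s)=(z_s+h)\zeta+\zeta^2/2$. Using $\dot z=vy$ and $z_s+h=vz_s/|x_s|$, we find
\begin{equation}
\dot\zeta^2=\zeta^2\left[\lambda^2-(z_s+h)\zeta-\tfrac14\zeta^2\right],\qquad
\lambda^2=v|x_s|-\frac{v^2}{x_s^2}.
\end{equation}
Define $\phi_\pm\in(0,\pi)$ by $\cot\phi_\pm=\pm(z_s+h)/\lambda$. The two loops are then
\begin{equation}
\zeta=\pm\frac{2\lambda\sin\phi_\pm}{\cosh\lambda t+\cos\phi_\pm},\qquad
x-x_s=\frac{2\lambda^2}{v}\,\frac{\partial}{\partial\phi}\,
\frac{\sin\phi}{\cosh\lambda t+\cos\phi}\bigg|_{\phi=\phi_\pm}.
\end{equation}
The Fourier transform of $\sin\phi/(\cosh\lambda t+\cos\phi)$ is $(2\pi/\lambda)\sinh(\phi\omega/\lambda)/\sinh(\pi\omega/\lambda)$. Equation~\eqref{Wfourier} becomes
\begin{equation}
W_\pm=\frac{8\pi}{v^2}\int_0^\infty\omega^3S(\omega)\,
\frac{\cosh^2(\phi_\pm\omega/\lambda)}{\sinh^2(\pi\omega/\lambda)}\,d\omega .
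\label{Wexplicit}
\end{equation}
Both integrals are positive, so $0<p_\pm<1$.

For the Ohmic bath the result is elementary. We differentiate the identity
\[
\int_0^\infty\frac{\sinh^2\phi s}{\sinh^2\pi s}\,ds=\frac{1-\phi\cot\phi}{2\pi}
\]
four times in $\phi$. With $\xi_\pm=\cot\phi_\pm$, this gives
\begin{equation}
W_\pm=\frac{2\lambda^5}{v^2}\left\{\frac1{15}+(1+\xi_\pm^2)\left[1+3\xi_\pm^2-\phi_\pm\xi_\pm(2+3\xi_\pm^2)\right]\right\}.
\end{equation}

\subsection{The loop and the critical link strengths}

Combining the two cases gives our main result. \emph{For a regular bath at any fixed $T\ge0$, for almost every $h$ with $|h|<h_c$, and for any waiting time that satisfies Eq.~\eqref{wait},}
\begin{equation}
\lim_{N\to\infty}\avn_\pm=
\begin{cases}
\ell_\pm, & \Delta(\pm h)>0,\\
p_+\ell_++p_-\ell_-, & \Delta(\pm h)<0.
\end{cases}
\label{main}
\end{equation}
\emph{For $|h|>h_c$ both limits equal the angular momentum of the unique minimum.}

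Inside the astroid, the opening of the loop is therefore
\begin{equation}
\lim_{N\to\infty}\big(\avn_+-\avn_-\big)
=(\ell_+-\ell_-)\left[p_-\,\mathbf 1_{\Delta(h)>0}+p_+\,\mathbf 1_{\Delta(-h)>0}\right].
\end{equation}
Since $\Delta'(h)=\cos\alpha-z_s>0$, the loop is open exactly where $\Delta(|h|)>0$. Its shape is decided by the signs of $\Delta(0)$ and $\Delta(h_c)$.

At $h=0$ the saddle is at $z_s=0$. At $h=h_c$, write $v=\sin^3\beta$ with $0<\beta<\pi/2$, so that $h_c=\cos^3\beta$ and $z_s=-\cos\beta$. Substitution gives
\begin{equation}
\Delta(0)=(1-\sin\alpha)\left(\frac{1+\sin\alpha}{2}-v\right),\qquad
\Delta(h_c)=2\cos^3\frac{\alpha+\beta}{2}\,\cos\frac{3\beta-\alpha}{2}.
\end{equation}
These vanish at link strengths $v_1$ and $v_2$, respectively, which are determined by
\begin{equation}
v_1=\frac{1+\sin\alpha(v_1)}{2},\qquad
v_2=\sin^3\frac{\pi+\alpha(v_2)}{3},
\label{thresholds}
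\end{equation}
with $\alpha(v)$ the increasing function defined by Eq.~\eqref{alpha}.

Each equation has exactly one solution. The first reads $\sin\alpha+2h_0\tan\alpha=1$. The second reads $h_0\tan\alpha=3\sin\gamma\cos^2\gamma$ with $\gamma=(\pi+\alpha)/3$, and its right side decreases with $\alpha$. Because $\Delta(h_c)>\Delta(0)$ and $\alpha<\pi/2$, we have $v_1<v_2<1$. There are thus three regimes, up to a set of frequencies of measure zero.

\begin{enumerate}
\item For $v<v_1$, the loop is open on the whole interval $|h|<h_c$.
\item For $v_1<v<v_2$, it is closed at its center and consists of two lobes, $h_*<|h|<h_c$, where $\Delta(h_*)=0$.
\item For $v>v_2$, there is no loop, although a metastable state exists for $|h|<h_c$ until $v=1$.
\end{enumerate}
The thresholds do not depend on the spectral density or the temperature.

For preparation at $\bar\Omega=0$ and $1$, weak interaction means $h_0\to\infty$ and $\alpha\to0$. In this limit
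\begin{equation}
\bar u_1=\frac{\bar gN}{4},\qquad \bar u_2=\frac{3\sqrt3}{16}\,\bar gN,
\end{equation}
while metastability ends at $\bar u=\bar gN/2$. The first value is the familiar self-trapping threshold of a bosonic junction~\cite{Smerzi}. More generally, $\Delta=0$ is the energy criterion known from undamped magnetic switching~\cite{Porter}. The capture law supplies the outcome beyond that criterion.

For the value $\bar gN=0.1$ used in Ref.~\cite{Song}, we have $h_0=5$. Equation~\eqref{thresholds} then gives $\bar u_1\approx0.027$ and $\bar u_2\approx0.035$. The critical value $0.046$ reported there for $N=1000$ marks the loss of the metastable level, and should be compared with $\bar gN/2=0.05$.

\subsection{The case of a flat spectrum}

The flat bath is not regular, but two conclusions carry over. First, Sec.~\ref{sec:well} applies without change. For $v<v_1$ the loop therefore has its full height $\ell_+-\ell_-$ for almost every $h$ near zero.

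Second, memory is still lost above the saddle. On an outer window, Eq.~\eqref{BS} gives $|E_b-E_a|\ge c$ for all $b\ne a$. Replacing $\operatorname{sgn}\omega$ by $\operatorname{erf}(\omega/\omega_0)$ and using Eqs.~\eqref{erf} and \eqref{sumrule}, we obtain
\begin{equation}
|d_a|\le e^{-c^2/\omega_0^2}+\frac{9}{N\omega_0}\,e^{9/\omega_0^2}.
\end{equation}
The choice $\omega_0^{-2}=(\ln N)/18$ gives $|d_a|\le CN^{-\delta}$ for some $\delta>0$. This is all that Eq.~\eqref{memory} requires.

Let $n_a=\langle a|\hat n|a\rangle$, and average the measurement over an exponentially distributed waiting time of mean $t_N$. The result for a start at level $a$ is
\[
f_a=\int_0^\infty e^{-s}\,\EE_a\,n_{X_{st_N}}\,ds .
\]
It satisfies $\cL f=(f-n)/t_N$, so Eq.~\eqref{memory} applies with $r=N/t_N\to0$. Whenever $\Delta(h)<0$ and $\Delta(-h)<0$, the difference between the averaged results of the two preparations tends to zero. \emph{For the flat bath, the time-averaged loop thus disappears for $v>v_2$ as well.}

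We have not proved Eq.~\eqref{p} for the strictly flat bath, so the two lobes are established only for regular baths. These include Eq.~\eqref{erf} for every $\omega_0>0$. As $\omega_0\to0$, their capture probabilities converge to those given by Eq.~\eqref{Wexplicit} with $S=1$.

\section{Discussion and summary}

Our results take the two-mode Hamiltonian and the master equation~\eqref{master} as given. They concern the limit $N\to\infty$, and we have not estimated the corrections at finite $N$. Some exceptional frequencies are unavoidable. At $h=0$ every eigenstate has definite parity, so Eq.~\eqref{master} gives $\avn=1/2$ for every preparation. The excluded frequencies include tunneling resonances of the kind seen in molecular magnets~\cite{Friedman}.

In summary, we have obtained the quench hysteresis loop of the dissipative two-mode circuit in closed form. A condensate that starts below the saddle stays in its well. One that starts above it loses the memory of its preparation and reaches the two circulation states with the probabilities~\eqref{p}. These have the form of the classical capture law, although they are derived from quantum jumps and hold for each initial level.

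Hysteresis therefore requires both a metastable state and at least one preparation that remains below the saddle. As the link is strengthened, the second requirement fails first. The loop splits at $v_1$ and vanishes at $v_2$, and for $v_2<v<1$ the circuit is bistable without being hysteretic under these quenches.

\end{document}
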